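\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{The strong law of large numbers along arbitrary families of convex
windows: the catastrophe principle and its limits}
\author{Claude}
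\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Along which families of windows in $\ZZ^d$ do the averages of an i.i.d.\
random field converge almost surely to the mean? Necessary and sufficient
conditions are known for special families, such as all boxes with a corner at
the origin, boxes whose opposite corner lies in a sector, and regularly moving
windows. We give an explicit necessary and sufficient condition for an
arbitrary family of boxes, or of non-degenerate convex windows, and an
arbitrary integrable law. The family enters the condition only through the
number $V(t)$ of sites covered by its windows of size at most $t$. One part of
the condition is a moment assumption, which excludes a single big jump. We
characterize the families for which this part suffices, and show that it can
fail to suffice even for planar rectangles with a corner at the origin. For
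boxes we also obtain a criterion for every law in a separable Banach space and
every doubling normalization.
\end{abstract}

\section{Introduction}\label{sec:intro}

One average of many independent observations is rarely far from the mean.
Often, however, a whole collection of averages is inspected at once: over a
window sliding along a time series, over many rectangles in an image, or over
growing regions of varying shape. If the collection is rich enough, then
infinitely many of the averages deviate from the mean and the strong law of
large numbers breaks down. How rich it has to be depends on the tails of the
observations.

An average can deviate for two reasons. The window may contain one observation
comparable to the size of the window, or many smaller observations may push in
the same direction. Following \citet{NWZ} we call the first a
\emph{catastrophe} and the second a \emph{conspiracy}. A catastrophe affects
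every window of comparable size that contains the exceptional site, so it
should be counted once per site and not once per window. Its likelihood is
therefore governed by the size of the union of the windows. A conspiracy
seems to depend on the shapes of the windows and on the way they overlap. We
will show that, for convex windows, it is governed by the size of the union as
well.

Let $X$ and $X_x$, $x\in\ZZ^d$, be i.i.d.\ random variables. Let $\cA$ be an
infinite family of nonempty finite subsets of $\ZZ^d$, called \emph{windows},
with finitely many windows of each size. Write $S(A)=\sum_{x\in A}X_x$. When
$EX=0$, we say that the \emph{strong law holds along} $\cA$ if
\begin{equation}\label{e:slln}
  \frac{S(A)}{|A|}\to0\quad\text{a.s.\ as } |A|\to\infty,\ A\in\cA .
\end{equation}
The union of the windows is measured by
\begin{equation}\label{e:V}
  m(x)=\inf\{|A|:\ x\in A\in\cA\},\qquad
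  V(t)=|\{x:\ m(x)\le t\}|=\Bigl|\bigcup_{A\in\cA,\ |A|\le t}A\Bigr| .
\end{equation}

The most studied windows are the \emph{anchored boxes}
$\{1,\dots,n_1\}\times\dots\times\{1,\dots,n_d\}$, with $n$ running over an
index set $I\subset\NN^d$. For $I=\NN^d$, \citet{Sm73} proved that
\eqref{e:slln} is equivalent to $E|X|(\log^+|X|)^{d-1}<\infty$; see
\citet{Sm74} for other partially ordered sets. When $I$ is a sector, a first
moment is enough \citep{Gut83}. This raised the question of what happens for
other index sets. \citet{KR} and \citet{IK} answered it for planar sectors
with curvilinear boundaries, under regularity conditions on the boundaries.
\citet{GK} describe planar index sets for which the strong law is equivalent
to integrability together with
\begin{equation}\label{e:classical}
  \sum_{n\in I}P(|X|>n_1n_2)<\infty .
\end{equation}
(In part of this literature the summands, too, are restricted to $I$. We
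always sum over the whole box.) The general theory of multiple sums is
presented in \citet{Kl}. To our knowledge, no necessary and sufficient
condition has been available for a general $I$, even when $d=2$.

A second line of work concerns windows that move. \citet{ER} showed that
intervals of logarithmic length violate the strong law even for bounded
summands. Conditions for longer intervals of regularly growing length were
found by \citet{Chow}, \citet{Lai} and \citet{HR}, and extended to random
fields by \citet{GS}. \citet{AR} ask for convergence for all positions of
intervals of prescribed lengths. Windows of general shape appear in
\citet{BP}, where the sum is divided by the volume of a common enclosing cube
and not by the size of the window.

In this paper we find the exact condition for \eqref{e:slln} along any family
of boxes, and more generally of non-degenerate convex windows. Nothing is
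assumed about the positions, orientations or eccentricities of the windows, or
about the regularity of $V$ or of the tail of $X$. In particular, this settles
the case of an arbitrary index set $I\subset\NN^d$. The answer consists of a
moment condition, which excludes catastrophes, and two conditions which
exclude conspiracies. We also determine exactly when the moment condition is
enough.

\begin{remark}\label{rk:scope}
Our results decide whether the normalized sums tend to zero and, for boxes,
whether they stay bounded. We do not compute the exact value of a nonzero
upper limit. Non-convex windows, such as lattice animals, are not covered.
\end{remark}

A \emph{box} is a product of finite intervals of integers, and a \emph{convex
body} is a compact convex set with nonempty interior. We write $|A|$ for
cardinality, $\vol$ for Lebesgue measure and $\conv$ for the convex hull, and
we put $Q=[-1/2,1/2]^d$ and $\wh A=\conv(A)+Q$. The relation $f\asymp g$ means
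that $f/g$ is eventually bounded above and below by positive constants. The
sum of $n$ independent copies of $X$ is denoted by $T_n$. A tilde indicates
symmetrization: $\wt X_x=X_x-X_x'$, where $(X'_x)$ is an independent copy of
the field, and $\wt S(A)$, $\wt T_n$ are the corresponding sums.

Section~\ref{sec:main} states three theorems and the two propositions on which
they rest. Section~\ref{sec:prelim} collects auxiliary lemmas. We prove the
propositions in Section~\ref{sec:props} and the theorems in
Sections~\ref{sec:thm1}--\ref{sec:thm3}. Two of the lemmas are proved in the
Appendix.

\section{Main results}\label{sec:main}

Our only geometric requirement is that the windows be convex and that their
cardinality reflect their volume.

\begin{assumption}\label{ass:convex}
There is $\kappa<\infty$ such that every $A\in\cA$ satisfies
\[
  A=\conv(A)\cap\ZZ^d,\qquad \vol(\wh A)\le\kappa|A| .
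\]
\end{assumption}

All boxes, however thin, satisfy this with $\kappa=1$. It also holds, with
$\kappa=3^d$, for all sets $A=G\cap\ZZ^d$ where $G$ is a convex body
containing a cube $z+2Q$. Indeed, $(z+G)/2+Q\subset G$ gives
$(z+G)/2\subset A+Q$, so $\vol G\le2^d|A|$. Moreover, $\wh A$ lies in
$G+(G-z)/2$, a set of volume $(3/2)^d\vol G$.

Our first theorem compares the richness of the family with the rarity of large
values. These are measured by
\[
  \ell(t)=\log\Bigl(e+\frac{V(t)}{t}\Bigr),\quad t\ge1,\qquad
  \lambda(y)=\log\Bigl(e+\frac1{yP(|X|>y)}\Bigr)\in[1,\infty],\quad y>0 .
\]

\begin{theorem}\label{thm:main}
Let $\cA$ satisfy Assumption~\ref{ass:convex}, and let $X$ be real, with
$EX=0$ and $P(X\ne0)>0$. The strong law holds along $\cA$ if and only if
\begin{align}
  &E\,V(c|X|)<\infty\quad\text{for every } c>0, \label{c:one}\\
  &\lim_{t\to\infty}\ell(t)/t=0, \label{c:bounded}\\
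  &\lim_{K\to\infty}\ \sup_{y\ge1,\ t\ge Ky}\
     \frac{y\,\ell(t)}{t\,\lambda(y)}=0 . \label{c:many}
\end{align}
\end{theorem}

\begin{remark}\label{rk:meaning}
Condition \eqref{c:one} excludes catastrophes. Condition \eqref{c:bounded}
excludes conspiracies of bounded summands, as in \citet{ER}. Condition
\eqref{c:many} concerns the range in between. Roughly, a deviation $\eps t$ in
a window of size $t$ can be produced by $\eps t/y$ summands of size $y$, at a
logarithmic cost of $\eps t\lambda(y)/y$. This cost must exceed $\ell(t)$,
which is, up to constants, the logarithm of the number of independent
attempts. A consequence of the theorem is that two families with the same $V$
obey the strong law for exactly the same integrable laws, even if they lie in
different dimensions.
\end{remark}

\begin{remark}\label{rk:volume}
The volume bound in Assumption~\ref{ass:convex} cannot simply be omitted. The
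planar windows $(\{1,\dots,n\}\times\{0\})\cup\{(z,1)\}$, $n\ge1$,
$1\le z\le2^n$, satisfy $A=\conv(A)\cap\ZZ^2$ and violate \eqref{c:bounded}.
Yet the strong law holds along them for every bounded centered $X$.
\end{remark}

Our second theorem identifies the families along which catastrophes are the
only obstruction.

\begin{theorem}\label{thm:pure}
Under Assumption~\ref{ass:convex} the following are equivalent.
\begin{enumerate}
\item[(a)] For every real $X$ with $EX=0$, the strong law holds along $\cA$ if
and only if \eqref{c:one} holds.
\item[(b)] Condition \eqref{c:bounded} holds, and there is $K\ge1$ such that
\begin{equation}\label{e:regular}
  \frac{\ell(t)}t\le K\,\frac{\ell(s)}s\qquad\text{for all } s\ge1,\ t\ge Ks .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:moments}
Let $\cA$ satisfy Assumption~\ref{ass:convex}.
\begin{enumerate}
\item[(a)] If $V(2t)=O(V(t))$ and $EX=0$, then the strong law holds along
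$\cA$ if and only if $E\,V(|X|)<\infty$.
\item[(b)] Let $p\ge1$. The strong law holds along $\cA$ for all centered $X$
with $E|X|^p<\infty$ if and only if $V(t)=O(t^p)$.
\item[(c)] There are an index set $I\subset\NN^2$, containing the diagonal,
and a symmetric integrable $X$ such that \eqref{e:classical} and \eqref{c:one}
hold but the strong law fails along the anchored boxes indexed by $I$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rk:examples}
For all anchored boxes $V(t)\asymp t(\log t)^{d-1}$, for a sector
$V(t)\asymp t$, and for the intervals $(n,n+n^\alpha]$, $0<\alpha<1$, we have
$V(t)\asymp t^{1/\alpha}$. Thus part (a) recovers the moment conditions of
Smythe, Gut and Chow. For a further example, take all sets $G\cap\ZZ^d$ with
$G$ a convex body containing $[-1,1]^d$. Here $m(x)\asymp\|x\|$ and
$V(t)\asymp t^d$, so the strong law holds uniformly over these sets if and
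only if $E|X|^d<\infty$. The condition $V(t)=O(t)$, which by (b) describes the
families needing only a first moment, is a counterpart of the cone condition
of \citet{BJR} for moving ergodic averages.
\end{remark}

For boxes we can drop integrability and change the normalization. Let $X$ take
values in a separable Banach space. Let $b:[1,\infty)\to(0,\infty)$ be
nondecreasing and unbounded, with $b(2t)\le\beta b(t)$ for some constant
$\beta$. Put $b_j=b(2^j)$ and
\[
  \Lambda=\limsup_{|A|\to\infty,\ A\in\cA}\frac{\|S(A)\|}{b(|A|)} .
\]
By the zero-one law, $\Lambda$ is a.s.\ a constant in $[0,\infty]$. We sort
the windows by size, setting for $j\ge0$
\[
  \cA_j=\{A\in\cA:\ 2^{j-1}<|A|\le2^j\},\qquad
  U_j=\bigcup_{A\in\cA_j}A,\qquad W_j=2^{1-j}|U_j| ,
\]
and $J=\{j:\cA_j\ne\emptyset\}$. Note that
\begin{equation}\label{e:Wl}
  1<W_j\le2e^{\ell(2^j)},\qquad j\in J .
\end{equation}
With $p_j(\eps)=P(\|T_{2^j}\|>\eps b_j)$, consider the conditions
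\begin{align}
  &\sum_{x:\,m(x)<\infty}P\bigl(\|X\|>\eps\, b(m(x))\bigr)<\infty,\label{g:one}\\
  &\sup_{j\in J}\,W_j\,p_j(\eps)<\infty,\label{g:sup}\\
  &\sum_{j\in J}p_j(\eps)<\infty .\label{g:sum}
\end{align}
They become weaker as $\eps$ grows. Let $\eps_*\in[0,\infty]$ be the infimum
of the $\eps>0$ for which all three hold.

\begin{theorem}\label{thm:boxes}
Let $\cA$ consist of boxes. There is $C$, depending only on $d$ and $\beta$,
such that
\[
  C^{-1}\eps_*\le\Lambda\le C\eps_* .
\]
In particular, $S(A)/b(|A|)\to0$ a.s.\ if and only if
\eqref{g:one}--\eqref{g:sum} hold for every $\eps>0$, and these ratios are
a.s.\ bounded if and only if \eqref{g:one}--\eqref{g:sum} hold for some
$\eps>0$.
\end{theorem}

\begin{remark}\label{rk:prokhorov}
Like the criterion of \citet{Pr} for ordinary partial sums, the theorem
reduces an almost sure statement to the tails of the sums $T_{2^j}$. With
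$b(t)=t$, applied to $X-\mu$, it decides for any law and any $I\subset\NN^d$
whether the averages converge to $\mu$. With $b(t)=t^{1/p}$ it covers the
Marcinkiewicz--Zygmund law, and with $b(t)=(t\log\log(16t))^{1/2}$ the bounded
law of the iterated logarithm.
\end{remark}

Two propositions drive the proofs. The first explains why only the union
matters. The number of nearly disjoint windows of a given size, and the number
of sets of that size needed to hold all of them, both lie between two fixed
powers of $W_j$.

\begin{proposition}\label{prop:geometry}
Let $\cA$ satisfy Assumption~\ref{ass:convex}, and put $r=d^3+d^2+1$. There is
an integer $C_0$, depending only on $d$ and $\kappa$, such that the following
holds for every $j\in J$.
\begin{enumerate}
\item[(a)] There are $A_1,\dots,A_{M_j}\in\cA_j$, with
$W_j\le C_0M_j^{d+1}$, such that each $A_i$ has at least half of its points
outside $A_1\cup\dots\cup A_{i-1}$.
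\item[(b)] There are at most $C_0W_j^r$ subsets of $\ZZ^d$, called
\emph{containers}, each with at most $C_02^j$ points, such that every
$A\in\cA_j$ lies in one of them. If the windows are boxes, so are the
containers.
\item[(c)] Each container includes at most
$\exp\{C_0(j+1)2^{j(d-1)/(d+1)}\}$ windows of $\cA_j$.
\end{enumerate}
\end{proposition}

The second proposition supplies the necessary conditions.

\begin{proposition}\label{prop:necessary}
Let $\cA$ satisfy Assumption~\ref{ass:convex}, and let $X$, $b$ be as above.
Then $\eps_*\le(8\cdot3^d+20)\Lambda$.
\end{proposition}

Taking $b(t)=t$, we see that \eqref{e:slln} forces \eqref{c:one} without any
prior moment assumption. So if $\liminf_{t\to\infty}V(t)/t>0$, as in all the
examples of Remark~\ref{rk:examples}, the integrability assumed in
Theorem~\ref{thm:main} is itself necessary.

\section{Preliminary calculations}\label{sec:prelim}

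We begin with four known inequalities for random vectors in a separable Banach
space. For (a), (b) and (d) see Chapters 2 and 6 of \citet{LT}. Part (c) is
Theorem 1 of \citet{MS}.

\begin{lemma}\label{lem:classical}
Let $u,v>0$. In (a) and (b), $Y_1,\dots,Y_n$ are independent and symmetric,
with sum $Z$.
\begin{enumerate}
\item[(a)] (L\'evy) Both $P(\max_k\|Y_1+\dots+Y_k\|>u)$ and
$P(\max_k\|Y_k\|>u)$ are at most $2P(\|Z\|>u)$.
\item[(b)] (Hoffmann-J\o rgensen) If all $\|Y_k\|\le u$, then
$P(\|Z\|>2v+u)\le4P(\|Z\|>v)^2$.
\item[(c)] (Montgomery-Smith) For any law of $X$ and $k\le n$,
$P(\|T_k\|>10u)\le3P(\|T_n\|>u)$.
\item[(d)] Let $(Y_\alpha)$ be a countable family with
$P(\|Y_\alpha\|\le v)\ge1/2$ for all $\alpha$, and let $(Y'_\alpha)$ be an
independent copy of it. Then
\[
  P\Bigl(\sup_\alpha\|Y_\alpha\|>u+v\Bigr)\le
  2P\Bigl(\sup_\alpha\|Y_\alpha-Y_\alpha'\|>u\Bigr).
\]
\end{enumerate}
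\end{lemma}

Once catastrophes are removed, enlarging the threshold by a constant factor
raises the probability of a deviation to any prescribed power. This use of the
Hoffmann-J\o rgensen inequality is standard in the study of convergence rates;
see, e.g., \citet{Gut78}. It will absorb the gap between the two powers in
Proposition~\ref{prop:geometry}.

\begin{lemma}\label{lem:power}
Let $D\subset\ZZ^d$ be finite, $u>0$ and $k\ge0$ an integer. Put
$\wt S^u(A)=\sum_{x\in A}\wt X_x\one(\|\wt X_x\|\le u)$ and
$q=P(\|\wt S(D)\|>u)$. Then
\begin{equation}\label{e:power}
  P\bigl(\|\wt S^u(D)\|>3^ku\bigr)\le(8q)^{2^k}.
\end{equation}
If $D$ is a box, then also
\begin{equation}\label{e:powerbox}
  P\bigl(\|\wt S^u(A)\|>2^d3^ku\ \text{for some box } A\subset D\bigr)
  \le2^d(8q)^{2^k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_k=4P(\|\wt S^u(D)\|>3^ku)$. By symmetry, $2\wt S^u(D)-\wt S(D)$ has the
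law of $\wt S(D)$, so $a_0\le8q$. Lemma~\ref{lem:classical}(b) with $v=3^ku$
gives $a_{k+1}\le a_k^2$, and \eqref{e:power} follows.

The sum over a sub-box of $D$ is a signed combination of at most $2^d$ sums
over sub-boxes that share the lowest corner of $D$. Apply L\'evy's inequality
in each coordinate in turn, in finite products of the Banach space with the
maximum norm. It shows that the largest norm of such a corner sum exceeds
$3^ku$ with probability at most $2^dP(\|\wt S^u(D)\|>3^ku)$. This gives
\eqref{e:powerbox}.
\end{proof}

The next lemma lets us treat overlapping windows as independent, as long as
each contains fresh points.

\begin{lemma}\label{lem:fresh}
Let $A_1,A_2,\dots$ be a finite or infinite sequence of finite sets, let
$B_i\subset A_i\setminus(A_1\cup\dots\cup A_{i-1})$, and let $u_i>0$. Then
\[
  P\bigl(\|\wt S(A_i)\|\le u_i\ \text{for all } i\bigr)\le
  \exp\Bigl\{-\frac12\sum_iP\bigl(\|\wt S(B_i)\|>u_i\bigr)\Bigr\}.
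\]
Hence, if a.s.\ $\|\wt S(A_i)\|\le u_i$ for all but finitely many $i$, then
$\sum_iP(\|\wt S(B_i)\|>u_i)<\infty$.
\end{lemma}

\begin{proof}
Condition on the $\wt X_x$ with $x\notin B_i$. This determines $\wt S(A_l)$
for $l<i$, as well as $z=\wt S(A_i\setminus B_i)$. If $\|\wt S(B_i)\|>u_i$,
then one of $\|z\pm\wt S(B_i)\|$ exceeds $u_i$. By symmetry, the conditional
probability that $\|\wt S(A_i)\|>u_i$ is therefore at least
$\frac12P(\|\wt S(B_i)\|>u_i)$. Multiplying over $i$ proves the inequality.
For the last claim, apply it to a tail of the sequence for which the left side
is positive.
\end{proof}

We will approximate convex bodies by parallelepipeds, using the classical
device of a simplex of maximal volume.

\begin{lemma}\label{lem:frame}
Every convex body $G\subset\RR^d$ has a \emph{frame}: a point $v\in G$ and a
$d\times d$ matrix $\Theta$, with columns in $G-v$, such that
\begin{equation}\label{e:frame}
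  G\subset v+\Theta[-1,1]^d,\qquad \Theta[-1,1]^d\subset d(G-G),\qquad
  2^{-d}\vol G\le|\det\Theta|\le d!\vol G .
\end{equation}
Furthermore, if $H\supset G$ is a convex body with $\vol H\le\rho\vol G$, then
$H\subset v+d2^dd!\rho\,(G-G)$.
\end{lemma}

The last lemma controls summands of intermediate size.

\begin{lemma}\label{lem:chernoff}
Let $X$ be real and integrable, let $\eps>0$, and put $h_i=2^iP(|X|>2^i)$.
Then $\sum_{i\ge0}h_i<\infty$, and the following holds for all sufficiently
large $i_0$. We have $h_i\le1/e$ for $i\ge i_0$. If $h_{i_0}>0$, $i_1>i_0$ and
\[
  Y=|X|\one(2^{i_0}<|X|\le2^{i_1}),\qquad
  \theta=\min_{i_0\le i<i_1}2^{-i-2}\log(1/h_i),
\]
then $0<\theta<\infty$ and $Ee^{\theta Y}\le e^{\eps\theta}$.
\end{lemma}

\section{Proof of Propositions \ref{prop:geometry} and \ref{prop:necessary}}
\label{sec:props}

We start with Proposition~\ref{prop:geometry}. In this proof $C$ and $c$
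denote positive constants that depend only on $d$ and $\kappa$ and may change
from line to line. For $A\in\cA_j$ we have $A+Q\subset\wh A$, so
$2^{j-1}\le\vol\wh A\le\kappa2^j$.

For (a) we use a greedy selection of the kind introduced by \citet{CF}. Choose
windows from $\cA_j$ one at a time, each having at least half of its points
outside the earlier ones, until this is no longer possible. Call them
$A_1,\dots,A_M$. Each brings at least $2^{j-2}$ new points of $U_j$, so
\begin{equation}\label{e:Mupper}
  M\le2W_j .
\end{equation}
Let $(v_i,\Theta_i)$ be a frame of $\wh A_i$.

Every $A\in\cA_j$ has more than half of its points in $A_1\cup\dots\cup A_M$.
We may therefore assign to $A$ an index $i$ with
$|A\cap A_i|\ge2^{j-2}/M$. The convex body $G=\wh A\cap\wh A_i$ contains
$(A\cap A_i)+Q$, so $\vol\wh A\le4\kappa M\vol G$. By Lemma~\ref{lem:frame},
$\wh A\subset v+CM(G-G)$ for some $v\in G$. Since $G\subset\wh A_i$, it
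follows from \eqref{e:frame} that
\begin{equation}\label{e:halo}
  \wh A\subset v_i+\Theta_i[-R,R]^d,\qquad\text{where } R=CM\ge1 .
\end{equation}
Each of these $M$ parallelepipeds has volume at most $CM^d2^j$, and together
they cover $U_j+Q$. Hence $|U_j|\le CM^{d+1}2^j$, which proves (a) with
$M_j=M$.

For (b), fix $i$ and consider the windows assigned to it. If $A$ is one of
them and $(v,\Theta)$ is a frame of $\wh A$, put
\[
  w=\Theta_i^{-1}(v-v_i),\qquad \Xi=\Theta_i^{-1}\Theta .
\]
By \eqref{e:halo}, all entries of $w$ and $\Xi$ lie in $[-2R,2R]$. By
\eqref{e:frame}, $|\det\Xi|\ge c$. Cramer's rule then gives
$\|\Xi^{-1}z\|_\infty\le C_1R^{d-1}\|z\|_\infty$ for all $z$, with
$C_1=C_1(d,\kappa)\ge1$. Partition $[-2R,2R]^{d+d^2}$ into at most
$CR^{d(d+d^2)}$ cubes of side at most $\eta=((d+1)C_1R^{d-1})^{-1}$. For each
cube that contains the pair $(w,\Xi)$ of some window, choose one such window
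$A'$, and mark its data with primes.

Suppose that the pairs of $A$ and $A'$ lie in the same cube. For
$u\in[-1,1]^d$ we have
\[
  w+\Xi u=w'+\Xi'(u+u'),\qquad
  u'=(\Xi')^{-1}\bigl(w-w'+(\Xi-\Xi')u\bigr),
\]
and $\|u'\|_\infty\le C_1R^{d-1}(d+1)\eta=1$. Returning to the original
coordinates and using \eqref{e:frame}, we obtain
\[
  \wh A\subset v'+\Theta'[-2,2]^d\subset v'+2d\bigl(\wh{A'}-\wh{A'}\bigr).
\]
Let the container $D$ be the set of lattice points in the last set. It is a
box if $A'$ is a box. Since $Q\subset\wh{A'}-\wh{A'}\subset\Theta'[-2,2]^d$,
\[
  |D|=\vol(D+Q)\le(2d+1)^d\,4^d|\det\Theta'|\le C2^j .
\]
The total number of containers is at most $M\cdot CM^{d^3+d^2}$. By
\eqref{e:Mupper} this is at most $CW_j^r$, which proves (b).

For (c) we use the theorem of \citet{An}: a polytope $\Pi\subset\RR^d$ with
nonempty interior and vertices in $\ZZ^d$ has at most
$C(\vol\Pi)^{(d-1)/(d+1)}$ vertices. (For $d=1$ this is trivial.) If
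$A\in\cA_j$ lies in a container $D$, apply the theorem to
$\Pi_A=\conv(A)+[0,1]^d$, whose volume is at most $\kappa2^j$. The vertices of
$\Pi_A$ belong to $D+\{0,1\}^d$, a set of at most $C2^j$ points. Hence the
number of possible $\Pi_A$ is at most
\[
  (C2^j+1)^{C2^{j(d-1)/(d+1)}} .
\]
Support functions add under Minkowski sums, so $\Pi_A$ determines $\conv(A)$.
By Assumption~\ref{ass:convex} it determines $A$. This proves (c). \qed

\medskip

We turn to Proposition~\ref{prop:necessary}. Suppose that $\Lambda<\eps<\infty$.
Then, almost surely,
\begin{equation}\label{e:symbound}
  \|\wt S(A)\|\le2\eps\, b(|A|)\quad\text{for all but finitely many }A\in\cA .
\end{equation}
We apply Lemma~\ref{lem:fresh} to three different sequences of windows.

First, list all windows as $A_1,A_2,\dots$ in order of nondecreasing size. Let
$B_i$ consist of all points of $A_i$ that are not in an earlier window, so
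that $m(x)=|A_i|$ for $x\in B_i$. Put $\pi_i=P(\|\wt X\|>2\eps b(|A_i|))$. By
\eqref{e:symbound}, Lemma~\ref{lem:fresh} and L\'evy's inequality,
$\sum_i(1-(1-\pi_i)^{|B_i|})<\infty$. Since
\begin{equation}\label{e:elem}
  1-(1-\pi)^n\ge\tfrac12\min(1,n\pi),\qquad 0\le\pi\le1,
\end{equation}
we get $\sum_i|B_i|\pi_i<\infty$. In other words,
\begin{equation}\label{e:Sigma}
  \Sigma:=\sum_{x:\,m(x)<\infty}P\bigl(\|\wt X\|>2\eps\,b(m(x))\bigr)<\infty .
\end{equation}
For all but finitely many $x$ we have $P(\|X\|\le\eps b(m(x)))\ge1/2$. By
Lemma~\ref{lem:classical}(d), condition \eqref{g:one} holds with $3\eps$ in
place of $\eps$.

Second, for $j\in J$, $j\ge2$, put $q_j=P(\|\wt T_{2^{j-2}}\|>2\eps b_j)$.
Take the $M_j$ windows of Proposition~\ref{prop:geometry}(a), and let $B_i$
consist of $2^{j-2}$ of the fresh points of $A_i$. By Lemma~\ref{lem:fresh}
and \eqref{e:symbound},
\[
  e^{-M_jq_j/2}\ge
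  P\bigl(\|\wt S(A)\|\le2\eps b_j\ \text{for all } A\in\cA_j\bigr)\to1 .
\]
Thus $M_jq_j\to0$, and so
\begin{equation}\label{e:Wq}
  W_j\,q_j^{d+1}\to0\qquad\text{as } j\to\infty,\ j\in J .
\end{equation}

Third, choose one window from each $\cA_j$, $j\in J$, $j\ge2$, and let $j$ run
through one residue class modulo $3$. The windows preceding the one in $\cA_j$
have at most $2^j/7$ points in total, so it has at least $2^{j-2}$ fresh
points. Lemma~\ref{lem:fresh}, applied to each residue class, gives
\begin{equation}\label{e:sumq}
  \sum_{j\in J,\ j\ge2}q_j<\infty .
\end{equation}

It remains to pass from $q_j$ to $p_j$. As $\Lambda<\eps$, we have
$P(\|S(A)\|>\eps b_j)\to0$ for $A\in\cA_j$, $j\to\infty$. Since
$|A|>2^{j-1}$, Lemma~\ref{lem:classical}(c) shows that
$P(\|T_{2^{j-1}}\|>10\eps b_j)\to0$ along $J$. Hence
$P(\|T_{2^j}\|\le20\eps b_j)\ge1/2$ for large $j\in J$. For such $j$,
Lemma~\ref{lem:classical}(d) gives
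\begin{equation}\label{e:desym}
  p_j(s+20\eps)\le2P\bigl(\|\wt T_{2^j}\|>sb_j\bigr),\qquad s>0 .
\end{equation}
Splitting the sum into four blocks, we find
$P(\|\wt T_{2^j}\|>8\eps b_j)\le4q_j$. By \eqref{e:sumq} and \eqref{e:desym},
condition \eqref{g:sum} holds with $28\eps$ in place of $\eps$.

Finally, use \eqref{e:power} with $u=8\eps b_j$ and $k=d$:
\[
  W_j\,P\bigl(\|\wt T_{2^j}\|>8\cdot3^d\eps b_j\bigr)
  \le W_j(32q_j)^{2^d}+2|U_j|\,P\bigl(\|\wt X\|>8\eps b_j\bigr).
\]
The first term on the right tends to $0$ by \eqref{e:Wq}, because
$2^d\ge d+1$. The second is at most $2\Sigma$, because $m(x)\le2^j$ on $U_j$.
By \eqref{e:desym}, condition \eqref{g:sup} holds with $(8\cdot3^d+20)\eps$ in
place of $\eps$. Letting $\eps\downarrow\Lambda$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm1}

Here $b(t)=t$. Since $V(c|X|)=\sum_x\one(m(x)\le c|X|)$, condition
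\eqref{c:one} says exactly that \eqref{g:one} holds for every $\eps>0$.

\medskip\noindent\emph{Necessity.}
If the strong law holds, then by Proposition~\ref{prop:necessary} conditions
\eqref{g:one} and \eqref{g:sup} hold for every $\eps>0$. This gives
\eqref{c:one}. We obtain the other two conditions by combining \eqref{g:sup}
with a lower bound for $p_j(\eps)$.

As $EX=0$, the number $\gamma=\min\{P(X\le0),P(X\ge0)\}$ is positive, and
$P(|\wt X|>y)\ge\gamma P(|X|>y)$. Let $y>0$, $\eps$ and $j$ satisfy
\begin{equation}\label{e:range}
  \lambda(y)<\infty,\qquad 0<\eps\le\min(1/8,\,y/4),
\end{equation}
and $2^j\ge y/(2\eps)$. Put $k=\lceil2\eps2^j/y\rceil$, so that
$k\le4\eps2^j/y\le2^j$. Among the summands of $\wt T_{2^j}$, form $k$ disjoint
blocks of length
\[
  \lfloor2^j/k\rfloor\ge2^j/(2k)\ge y/(8\eps)\ge y .
\]
By \eqref{e:elem}, each block contains a summand of absolute value greater
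than $y$ with probability at least
\[
  \tfrac12\gamma\min\{1,\,yP(|X|>y)\}\ge\tfrac12\gamma e^{-\lambda(y)} .
\]
Condition on the absolute values of all the summands. If every block contains
such a summand, choose one in each block. The chosen summands are all positive
with probability $2^{-k}$. Independently, the sum of all the others is
nonnegative with probability at least $1/2$. In that case
$\wt T_{2^j}>ky\ge2\eps2^j$. Therefore
\[
  2p_j(\eps)\ge P\bigl(|\wt T_{2^j}|>2\eps2^j\bigr)
  \ge\tfrac12\bigl(\gamma e^{-\lambda(y)}/4\bigr)^k .
\]
Put $\Gamma=4(1+\log(4/\gamma))$. Using $\lambda\ge1$ and \eqref{g:sup}, we get
\begin{equation}\label{e:logW}
  \log W_j\le C_\eps+\Gamma\eps\,2^j\lambda(y)/y,\qquad
  j\in J,\ 2^j\ge y/(2\eps),
\end{equation}
where $C_\eps$ does not depend on $y$ or $j$.

The smaller windows are controlled by \eqref{c:one}. Indeed,
$V(y/\eps)P(|X|>y)\le L_\eps:=EV(|X|/\eps)$, and so
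$V(y/\eps)\le L_\eps\,ye^{\lambda(y)}$. A window of size at most $t$ either
has size at most $y/\eps$ or belongs to some $\cA_j$ with
$y/(2\eps)\le2^j<2t$. Summing $|U_j|=2^{j-1}W_j$ over these $j$ and using
\eqref{e:logW}, we obtain
\[
  V(t)\le L_\eps\,ye^{\lambda(y)}
  +2t\exp\{C_\eps+2\Gamma\eps\,t\lambda(y)/y\}.
\]
For $t\ge\max(1,y)$ it follows that
$\ell(t)\le C'_\eps+\lambda(y)+2\Gamma\eps\,t\lambda(y)/y$, with
$C'_\eps\ge0$ independent of $y$ and $t$. Hence, under \eqref{e:range},
\begin{equation}\label{e:ratio}
  \frac{y\,\ell(t)}{t\,\lambda(y)}\le(C'_\eps+1)\frac yt+2\Gamma\eps,
  \qquad t\ge\max(1,y).
\end{equation}
Every $\eps\le1/8$ is admissible for all $y\ge1$ with $\lambda(y)<\infty$, and
the left side vanishes when $\lambda(y)=\infty$. So \eqref{e:ratio} implies
\eqref{c:many}. Since $P(X\neq0)>0$, there is a $y>0$ with
$\lambda(y)<\infty$. Fixing this $y$, and letting $t\to\infty$ and then
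$\eps\to0$ in \eqref{e:ratio}, gives \eqref{c:bounded}.

\medskip\noindent\emph{Sufficiency.}
Assume \eqref{c:one}--\eqref{c:many} and fix $\eps\in(0,1)$. Choose $i_0\ge0$
as in Lemma~\ref{lem:chernoff}, and so large that
$E|X|\one(|X|>2^{i_0})\le\eps$. By \eqref{c:many} we can choose an integer $s$
such that $\eps2^{s-3}\ge1$ and
\begin{equation}\label{e:choice.s}
  \ell(t)\le\frac{\eps}{16r}\cdot\frac{t\lambda(y)}y
  \qquad\text{for all } y\ge1,\ t\ge2^sy .
\end{equation}
In a window of $\cA_j$, $j>i_0+s$, call a summand \emph{small} if
$|X_x|\le2^{i_0}$, \emph{large} if $|X_x|>2^{j-s}$, and \emph{intermediate}
otherwise.

By \eqref{c:one} and the Borel--Cantelli lemma, a.s.\ only finitely many $x$
have $|X_x|>2^{-s}m(x)$. As $m(x)\le2^j$ on $U_j$, the windows of $\cA_j$
a.s.\ contain no large summands once $j$ is large enough.

Next, the variables $X_x\one(|X_x|\le2^{i_0})$ are bounded, and their mean is
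at most $\eps$ in absolute value. By Hoeffding's inequality, their sum over a
given $A\in\cA_j$ exceeds $2\eps|A|$ in absolute value with probability at
most $2\exp\{-\eps^22^{j-2-2i_0}\}$. By Proposition~\ref{prop:geometry}(b),(c),
together with \eqref{e:Wl} and \eqref{c:bounded}, the number of windows in
$\cA_j$ is $\exp\{o(2^j)\}$. So, a.s., the small summands contribute at most
$2\eps|A|$ in absolute value for all but finitely many $A$.

If $h_{i_0}=0$, there are a.s.\ no intermediate summands. Otherwise put
\[
  Y_x=|X_x|\one(2^{i_0}<|X_x|\le2^{j-s}),\qquad
  \theta_j=\min_{i_0\le i<j-s}2^{-i-2}\log(1/h_i).
\]
The $Y_x$ are nonnegative, so it is enough to bound their sums over the
containers. A container $D$ has at most $C_02^j$ points. By
Lemma~\ref{lem:chernoff} and Markov's inequality,
\[
  P\Bigl(\sum_{x\in D}Y_x>(C_0+1)\eps2^j\Bigr)\le e^{-\eps\theta_j2^j}.
\]
We claim that
\begin{equation}\label{e:claim}
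  \sum_{j\in J,\ j>i_0+s}W_j^r\,e^{-\eps\theta_j2^j}<\infty .
\end{equation}
Half of the exponent pays for the number of containers. Indeed, $h_i\le1/e$
implies $\lambda(2^i)\le2\log(1/h_i)$. So \eqref{e:choice.s}, with $t=2^j$ and
$y=2^i$ for $i_0\le i<j-s$, gives $r\ell(2^j)\le\eps\theta_j2^{j-1}$. By
\eqref{e:Wl},
\[
  W_j^r\,e^{-\eps\theta_j2^{j-1}}\le2^r .
\]
The other half gives summability. For $i<j-s$ we have
$\eps2^{j-i-3}\ge2^{j-i-s}\ge1+(j-i-s)$, and therefore
\[
  e^{-\eps\theta_j2^{j-1}}=\max_{i_0\le i<j-s}h_i^{\eps2^{j-i-3}}
  \le\sum_{i_0\le i<j-s}h_i\,e^{-(j-i-s)} .
\]
The sum of the right side over $j$ is at most $\sum_{i\ge0}h_i<\infty$. This
proves \eqref{e:claim}. By Proposition~\ref{prop:geometry}(b) and the
Borel--Cantelli lemma, the intermediate summands a.s.\ contribute at most
$2(C_0+1)\eps|A|$ in absolute value for all but finitely many $A$.

Altogether, $\limsup|S(A)|/|A|\le(2C_0+4)\eps$ a.s. Since $\eps$ was
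arbitrary, the strong law holds. \qed

\section{Proof of Theorem \ref{thm:pure} and Corollary \ref{cor:moments}}
\label{sec:thm2}

Assume (b), and let $X$ be centered and not a.s.\ zero. By
Theorem~\ref{thm:main}, it is enough to show that \eqref{c:one} implies
\eqref{c:many}. Fix $c\ge1$, and choose $y_c\ge1$ with
$E[V(c|X|)\one(|X|>y_c)]\le1$. For $y\ge y_c$ we have $V(cy)P(|X|>y)\le1$, and
hence $\ell(cy)\le\lambda(y)$. By \eqref{e:regular} with $s=cy$,
\[
  \frac{y\,\ell(t)}{t\,\lambda(y)}\le\frac Kc,\qquad y\ge y_c,\ t\ge Kcy .
\]
For $1\le y<y_c$ the left side is at most $y_c\ell(t)/t$, which tends to $0$
as $t\to\infty$. So the limit in \eqref{c:many} is at most $K/c$. As $c$ is
arbitrary, (a) follows.

Now suppose that (b) fails. We construct a symmetric integrable $X$ that
satisfies \eqref{c:one} but not the strong law. If \eqref{c:bounded} fails, a
random sign will do. Otherwise $L=\sup_{t\ge1}\ell(t)/t$ is finite, and for
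every $n\ge1$ there are $s_n\ge1$ and $t_n\ge n^2s_n$ with
\[
  \frac{\ell(t_n)}{t_n}>n^2\,\frac{\ell(s_n)}{s_n}.
\]
In particular $s_n>n^2/L$. Put
\[
  y_n=s_n/n,\qquad \pi_n=2^{-n}e^{-\ell(s_n)}/s_n ,
\]
so that $y_n\to\infty$ and $\sum_n\pi_n<1$. Let $X$ have the law
\[
  \sum_n\frac{\pi_n}2\bigl(\delta_{2y_n}+\delta_{-2y_n}\bigr)
  +\Bigl(1-\sum_n\pi_n\Bigr)\delta_0 .
\]
Then $X$ is integrable. For $n\ge2c$ we have
$\pi_nV(2cy_n)\le\pi_nV(s_n)\le2^{-n}$, so \eqref{c:one} holds. On the other
hand,
\[
  \lambda(y_n)\le\log\bigl(e+n2^ne^{\ell(s_n)}\bigr)
  \le\ell(s_n)+2n\le3n\,\ell(s_n).
\]
Thus $y_n\ell(t_n)/(t_n\lambda(y_n))>1/3$, while $t_n/y_n\ge n^3$. So
\eqref{c:many} fails, and with it the strong law. \qed

\medskip

We now deduce Corollary~\ref{cor:moments}. Under the hypothesis of (a), there
are $t_0\ge1$, $a$ and $C$ such that $V(t)\le C(t/s)^aV(s)$ for
$t\ge s\ge t_0$. Hence \eqref{c:bounded} holds, and
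\[
  \ell(t)\le C'\ell(s)\bigl(1+\log(t/s)\bigr)\le C'\ell(s)\,t/s,
  \qquad t\ge s\ge t_0 .
\]
For $1\le s\le t_0$, inequality \eqref{e:regular} with a large $K$ follows
from the boundedness of $\ell(t)/t$. So Theorem~\ref{thm:pure} applies, and
\eqref{c:one} reduces to $EV(|X|)<\infty$.

For (b), let $V(t)=O(t^p)$ and $0<E|X|^p<\infty$. Then \eqref{c:one} and
\eqref{c:bounded} are clear. For $t\ge y\ge1$ we have
$\ell(t)\le C(1+(p-1)\log t)$ and, by Markov's inequality,
$\lambda(y)\ge c(1+(p-1)\log y)$ for some $c>0$. Hence
$\ell(t)\le C'\lambda(y)(1+\log(t/y))$, which gives \eqref{c:many}.
Conversely, suppose that $V(t_n)\ge4^nt_n^p$ for an increasing sequence
$t_n\ge1$. Let $X$ be symmetric, with $P(|X|=t_n)=2^{-n}t_n^{-p}$ for $n\ge1$
and the remaining mass at $0$. Then $E|X|^p<\infty$, but \eqref{c:one} fails.

For (c), put $j_k=2^{k^2}$, $t_k=2^{j_k}$, $s_k=t_k/k$ and
\[
  I=\{(n,n):\ n\ge1\}\cup\{(2^a,2^{j_k-a}):\ k\ge1,\ 0\le a\le j_k\}.
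\]
The boxes $(2^{a-1},2^a]\times[1,2^{j_k-a}]$, $1\le a\le j_k$, are disjoint.
Each has $t_k/2$ lattice points and lies in a window of size $t_k$. So
$V(t_k)\ge j_kt_k/2$ and $\ell(t_k)\ge(k^2-1)\log2$. In contrast, for large
$k$,
\[
  V(s_k)\le s_k+\sum_{l<k}(j_l+1)t_l\le2s_k ,
\]
and so $\ell(s_k)\le2$. Since $t_k/s_k=k$, inequality \eqref{e:regular} fails
for every $K$. The construction above now yields a symmetric integrable $X$
that satisfies \eqref{c:one} but not the strong law. Finally,
$|\{n\in I:\ n_1n_2\le t\}|\le V(t)$, so \eqref{c:one} implies
\eqref{e:classical}. \qed

\section{Proof of Theorem \ref{thm:boxes}}\label{sec:thm3}

The lower bound on $\Lambda$ is Proposition~\ref{prop:necessary}. For the
upper bound, suppose that \eqref{g:one}--\eqref{g:sum} hold for some $\eps>0$.
Write $p_j=p_j(\eps)$ and $u_j=2C_0\eps b_j$. Here $C_0$ depends only on $d$,
because $\kappa=1$.

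By \eqref{g:one} and the Borel--Cantelli lemma, a.s.\ only finitely many $x$
have $\|\wt X_x\|>2\eps b(m(x))$. Since $b_j\to\infty$, it follows that a.s.,
for all large $j$,
\begin{equation}\label{e:notrunc}
  \wt S(A)=\wt S^{u_j}(A)\qquad\text{for all } A\in\cA_j .
\end{equation}

Let $D$ be a container for $\cA_j$; it is a box. Split it into at most $C_0$
sets of at most $2^j$ points each. By L\'evy's inequality, the norm of the
symmetrized sum over any one of these sets exceeds $2\eps b_j$ with
probability at most $2P(\|\wt T_{2^j}\|>2\eps b_j)\le4p_j$. Hence
$P(\|\wt S(D)\|>u_j)\le4C_0p_j$. Apply \eqref{e:powerbox} with $k=r$ and sum
over the containers. As $2^r\ge r+1$, we get
\[
  P\Bigl(\max_{A\in\cA_j}\|\wt S^{u_j}(A)\|>2^d3^ru_j\Bigr)
  \le C_0W_j^r\,2^d(32C_0p_j)^{2^r}\le C\,(W_jp_j)^r\,p_j .
\]
The right side is summable over $j\in J$ by \eqref{g:sup} and \eqref{g:sum}.
For $A\in\cA_j$, $j\ge1$, we have $b_j\le\beta b(|A|)$. Together with
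\eqref{e:notrunc} this gives
\[
  \limsup_{|A|\to\infty}\frac{\|\wt S(A)\|}{b(|A|)}\le C_2\eps
  \quad\text{a.s.},\qquad C_2=2^{d+1}3^rC_0\beta .
\]

It remains to remove the symmetrization. By Lemma~\ref{lem:classical}(c) and
\eqref{g:sum}, for all large $j$ and $A\in\cA_j$,
\[
  P\bigl(\|S(A)\|>10\beta\eps\,b(|A|)\bigr)\le3p_j\le1/2 .
\]
So, by Lemma~\ref{lem:classical}(d), for large $n$,
\[
  P\Bigl(\sup_{|A|\ge n}\frac{\|S(A)\|}{b(|A|)}>(2C_2+10\beta)\eps\Bigr)
  \le2P\Bigl(\sup_{|A|\ge n}\frac{\|\wt S(A)\|}{b(|A|)}>2C_2\eps\Bigr),
\]
and the right side tends to $0$ as $n\to\infty$. Thus
$\Lambda\le(2C_2+10\beta)\eps$. Letting $\eps\downarrow\eps_*$ completes the
proof. \qed

\appendix
\section*{Appendix: Proof of Lemmas \ref{lem:frame} and \ref{lem:chernoff}}

For Lemma~\ref{lem:frame}, let $v,v_1,\dots,v_d$ be the vertices of a simplex
of maximal volume in $G$, and let $\Theta$ have the columns $v_i-v$. The
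simplex has volume $|\det\Theta|/d!$, so $0<|\det\Theta|\le d!\vol G$.
Replacing $v_i$ by a point $v+\Theta u$ multiplies the volume by $|u_i|$. If
that point is in $G$, maximality forces $|u_i|\le1$ for every $i$. Hence
$G\subset v+\Theta[-1,1]^d$ and $\vol G\le2^d|\det\Theta|$. The columns of
$\Theta$ lie in the symmetric convex set $G-G$, so
$\Theta[-1,1]^d\subset d(G-G)$. This proves \eqref{e:frame}.

If $v+\Theta u\in H$, then the modified simplex lies in $H$. Therefore
\[
  |u_i|\,|\det\Theta|/d!\le\vol H\le\rho\,2^d|\det\Theta| ,
\]
that is, $\|u\|_\infty\le2^dd!\rho$. The last claim of the lemma now follows
from \eqref{e:frame}. \qed

\medskip

For Lemma~\ref{lem:chernoff}, note first that $\sum_{i\ge0}h_i\le2E|X|$. Take
$i_0$ so large that $h_i\le1/e$ for $i\ge i_0$ and
\[
  2e^2\sum_{i\ge i_0}h_i+2\sup_{i\ge i_0}h_i^{1/4}\le\eps .
\]
If $h_{i_0}>0$, then clearly $0<\theta<\infty$. Put $z_i=\theta2^i$. We split
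the range of $Y$ into the intervals $(2^i,2^{i+1}]$ and use $e^z-1\le ze^z$ to
obtain
\[
  Ee^{\theta Y}-1\le2\theta\sum_{i_0\le i<i_1}h_i\,e^{2z_i}.
\]
If $z_i\le1$, the $i$th term of the sum is at most $e^2h_i$. If $z_i>1$, we
use the bound $h_i\le e^{-4z_i}$, which comes from the definition of $\theta$.
It shows that the term is at most $h_i^{1/4}e^{-z_i}$. Since
\[
  \sum_{i:\,z_i>1}e^{-z_i}\le\sum_{k\ge0}e^{-2^k}<1,
\]
we conclude that $Ee^{\theta Y}\le1+\eps\theta\le e^{\eps\theta}$. \qed

\end{document}
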